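\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\pa}{\partial}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Oqe}{\Omega^{\mathrm{qe}}}
\newcommand{\QE}{\mathcal{QE}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Verma modules, indicial equations and Schubert cells}
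\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bellamy identifies the support of a Verma module for the rational Cherednik algebra of type $\mathbf{A}$ at $t=0$ with a product of Schubert cells of spaces of quasi-exponentials. We give a short proof of this theorem. The numerator of Wilson's Baker function is written as an explicit central element of the Cherednik algebra. Its action on the generators of a Verma module gives the indicial equations of a differential operator, and these determine the cell. All Verma modules are treated at once, and the argument also shows that their scheme-theoretic supports are reduced.
\end{abstract}

\maketitle

\section{Introduction}

By work of Etingof and Ginzburg \cite{EG}, a simple module for the rational Cherednik algebra of type $\mathbf{A}$ at $t=0$ determines a point of the Calogero-Moser space. By work of Wilson \cite{WilsonBi,Wilson}, such a point determines a space of quasi-exponential functions. Bellamy \cite{Bel} proved that the composite of these constructions carries supports of Verma modules isomorphically onto products of Schubert cells. The aim of this article is to derive his theorem directly from the defining relations of the algebra. We begin with the statement.

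\subsection{The rational Cherednik algebra}

Let $H_n$ be the rational Cherednik algebra of $\s_n$ at $t=0$, let $Z_n$ be its centre, and put $X_n=\Spec Z_n$; the definitions are in section \ref{sec:RCA}. Fix $p=(p_1,\dots,p_n)\in\h^*=\C^n$. Its image in $\h^*/\s_n$ is written $\bb=\sum_{i=1}^k n_ib_i$, with the $b_i$ distinct, so that its stabilizer is $\s_p\simeq\s_{n_1}\times\dots\times\s_{n_k}$. An irreducible $\s_p$-module is a tuple $\blambda=(\lambda^{(1)},\dots,\lambda^{(k)})$ of partitions $\lambda^{(i)}\vdash n_i$, where one-row partitions label trivial modules. It gives a Verma module $\Delta(p,\blambda)$, whose support is
$$
\Omega_{\bb,\blambda}=\Spec\bigl(Z_n/\mathrm{Ann}_{Z_n}\Delta(p,\blambda)\bigr)\subset X_n .
$$

\subsection{Schubert cells}

Write $\C[x]_m$ for the polynomials of degree less than $m$. Given a tuple $\bmu$ of partitions $\mu^{(i)}\vdash n_i$, put
$$
d_{i,j}=\mu^{(i)}_j+n_i-j,\qquad \bd_i=\{d_{i,1}>\dots>d_{i,n_i}\}.
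$$
The product of Schubert cells $\Oqe_{\bb,\bmu}\subset\prod_i\mathrm{Gr}_{n_i}(e^{b_ix}\C[x]_{2n_i})$ consists of the $n$-dimensional spaces of functions having a basis of the form
\begin{equation}\label{eq:cell}
f_{i,j}=e^{b_ix}\Bigl(x^{d_{i,j}}+\sum_{0\le d<d_{i,j},\ d\notin\bd_i}c_{i,j,d}\,x^d\Bigr),\qquad 1\le i\le k,\quad 1\le j\le n_i .
\end{equation}
It is an affine space with coordinates $c_{i,j,d}$, of dimension $\sum_i|\mu^{(i)}|=n$. The spaces lying in one of these cells, for some $\bb$ and $\bmu$, are called \textit{canonical}, and they form a set $\QE_n$. The constructions of Etingof-Ginzburg and Wilson combine to give a map $\nu_n$ from the closed points of $X_n$ to $\QE_n$, which is recalled in section \ref{sec:Wilson}. The following is \cite[Theorem 1.1]{Bel}.

\begin{thm}\label{thm:main}
For every $p\in\h^*$ and every irreducible $\s_p$-module $\blambda$, the restriction of $\nu_n$ is an isomorphism of varieties
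$$
\Omega_{\bb,\blambda}\stackrel{\sim}{\longrightarrow}\Oqe_{\bb,\blambda^t}.
$$
Here $\blambda^t$ is obtained by transposing each of the partitions $\lambda^{(i)}$.
\end{thm}

\subsection{} Theorem \ref{thm:main} is proved in section \ref{sec:proof}. The space attached to a Calogero-Moser pair $(X,Y)$ turns out to be the kernel of the differential operator with symbol
$$
P(x,z)=\det\bigl((x-X)(z-Y)-1\bigr).
$$
To find its cell we need the degrees of the solutions $e^{b_ix}g(x)$, and these are the roots of an indicial equation. Two short calculations produce them. The first, Proposition \ref{prop:P}, expresses $P$ in $H_n$ with all the generators $y_l$ on the right, so that its action on a Verma module is visible. The second, Lemma \ref{lem:roots}, factorizes the resulting indicial polynomial. The morphism to the cell obtained in this way is a closed embedding because an operator can be recovered from its kernel, and it is then an isomorphism for reasons of dimension.

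The proof in \cite{Bel} runs differently. It reduces to $\bb=0$ by comparing factorization isomorphisms, matches torus fixed points by means of the degenerate affine Hecke algebra, invokes Wilson's cell decomposition, and compares variety structures using $\tau$-functions. None of these steps is needed here. From Wilson's papers we take only the formulas that specify $\nu_n$. We assume neither that $\nu_n$ is bijective nor the result of \cite{End} that $\Omega_{\bb,\blambda}$ is reduced and isomorphic to $\mathbb{A}^n$; both come out of the proof.

\subsection{} Our argument owes much to the work of Mukhin, Tarasov and Varchenko on the Gaudin model. Up to a twist by the sign character, the right hand side of Proposition \ref{prop:P} is their universal central polynomial \cite[Theorem 2.5]{BetheCherednik}. They match its coefficients with those of $P$ using the Bethe ansatz and Wilson's correspondence, and they also prove Lemma \ref{lem:basic}(2). Lemma \ref{lem:roots} is equivalent to \cite[Proposition 3.5]{BetheSn}, where it is deduced from Schur-Weyl duality and \cite{SchubertGLN}. The ideas of distinguishing Schubert cells by an indicial equation, and of embedding them by the coefficients of a differential operator, are used in \cite{SchubertGLN} and \cite{KZChar}; the latter treats the cases where $p$ is zero or has distinct coordinates. For spaces of polynomials and the group algebra of $\s_n$, Purbhoo \cite{Purbhoo} has shown how to avoid the Bethe ansatz. What we add are direct proofs of the two identities, and the observation that they give Theorem \ref{thm:main} for all $p$ simultaneously. No result of the papers mentioned in this paragraph is assumed below.

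\section{Rational Cherednik algebras and Calogero-Moser pairs}\label{sec:RCA}

In this section we fix notation and compute the polynomial $P$ inside $H_n$.

\subsection{Definitions}

The algebra $H_n$ is generated by $\s_n$, commuting elements $x_1,\dots,x_n$, and commuting elements $y_1,\dots,y_n$. Conjugation by $\s_n$ permutes each of the two families, and
$$
[y_i,x_j]=s_{ij}\quad(i\neq j),\qquad [y_i,x_i]=-\sum_{l\neq i}s_{il}.
$$
The Verma module is $\Delta(p,\blambda)=H_n\otimes_{\C[y_1,\dots,y_n]\rtimes\s_p}\blambda$, where $y_l$ acts on $\blambda$ by $p_l$. We write $\be=\frac{1}{n!}\sum_{\sigma\in\s_n}\sigma$, and $\s_{n-1}$ for the stabilizer of $1$. The following basic facts are taken from \cite[Theorems 1.3, 1.7, 1.24, 11.16 and Proposition 4.15]{EG}.
\begin{itemize}
\item (PBW) If the $x_i$ and $y_i$ are placed in filtration degree one and $\s_n$ in degree zero, then $\mathrm{gr}\,H_n=\C[x_1,\dots,x_n,y_1,\dots,y_n]\rtimes\s_n$.
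\item The centre $Z_n$ is an affine domain, containing the symmetric polynomials in the $x_i$ and those in the $y_i$. The algebra $H_n$ is Azumaya over $Z_n$, so the closed points of $X_n$ are the central characters $\chi_L$ of the simple modules $L$. Each $L$ restricts to the regular representation of $\s_n$.
\item Let $X$ and $Y$ be the operators by which $x_1$ and $y_1$ act on the $n$-dimensional space $L^{\s_{n-1}}$. Then $\chi_L\mapsto(X,Y)$ is an isomorphism $\psi_n$ from $X_n$ to the Calogero-Moser space, the variety of conjugacy classes of pairs of $n\times n$ matrices with $[X,Y]+1$ of rank one.
\end{itemize}
By the third fact, conjugation invariant polynomials in $(X,Y)$ may be regarded as elements of $Z_n$. By the second, an identity in $H_n$ may be checked on simple modules.

\subsection{The rank one condition}

Let $L$ be a simple module. On $L^{\s_{n-1}}$ we have
\begin{equation}\label{eq:rankone}
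[X,Y]+1=1+s_{12}+\dots+s_{1n}=n\be=vw,
\end{equation}
where $v$ is a column vector spanning $\be L$ and $w$ is a row vector. Define elements of $Z_n$ by
$$
m_{a,b}=\tr\bigl(Y^bX^a([X,Y]+1)\bigr)=wY^bX^av,\qquad a,b\ge0.
$$
Applying (\ref{eq:rankone}) to the vector $y_1^bx_1^av$ gives $m_{a,b}v=\sum_ly_l^bx_l^av$. Hence, in $H_n$,
\begin{equation}\label{eq:moments}
m_{a,b}\,\be=\sum_{l=1}^ny_l^bx_l^a\,\be .
\end{equation}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item We have $\det(x-X)=\prod_l(x-x_l)$ and $\det(z-Y)=\prod_l(z-y_l)$ in $Z_n[x,z]$.
\item The elements $m_{a,b}$ generate the algebra $Z_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplication by $\be$ embeds $Z_n$ in $\be H_n\be$, because $\be L\neq0$ for all simple $L$. Since $\tr(X^a[X,Y])=0$, equation (\ref{eq:moments}) therefore gives $\tr X^a=m_{a,0}=\sum_lx_l^a$. In the same way $\tr Y^b=\sum_ly_l^b$, and (1) follows from Newton's identities.

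The symbols of the elements (\ref{eq:moments}) are the polarized power sums. By Weyl's theorem \cite[Chapter II, \S3]{Weyl}, these generate $\C[x_1,\dots,x_n,y_1,\dots,y_n]^{\s_n}=\mathrm{gr}(\be H_n\be)$. So the $m_{a,b}\be$ generate $\be H_n\be$, which implies (2).
\end{proof}

From now on $q(z)=\det(z-Y)$ and $P(x,z)=\det((x-X)(z-Y)-1)$; both have coefficients in $Z_n$. For $A=x-X$ and $B=z-Y$, equation (\ref{eq:rankone}) reads $BA-1=AB-vw$. Thus $P=\det(BA-1)=\det(AB)(1-wB^{-1}A^{-1}v)$, that is,
\begin{equation}\label{eq:series}
\frac{P(x,z)}{\det(x-X)\,q(z)}=1-w(z-Y)^{-1}(x-X)^{-1}v=1-\sum_{a,b\ge0}m_{a,b}\,x^{-a-1}z^{-b-1}.
\end{equation}

\subsection{A formula for $P$}

For $S\subset\{1,\dots,n\}$, let $\alpha_S\in\C\s_n$ be the sum of all permutations of $S$. In particular, $\alpha_S=1$ if $|S|\le1$. The substitution used in the next proof lifts to $H_n$ the shift by which one passes from the $\tau$-function to the Baker function, cf.\ \cite{Wilson}.

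\begin{prop}\label{prop:P}
In $H_n[x,z]$ we have
$$
P(x,z)=\sum_{S\subset\{1,\dots,n\}}(-1)^{|S|}\prod_{l\notin S}(x-x_l)\cdot\alpha_S\cdot\prod_{l\notin S}(z-y_l).
$$
\end{prop}

\begin{proof}
It suffices to check this on a simple module $L$, with $z$ a complex number that is not an eigenvalue of any $y_i$. Put $r_i=(z-y_i)^{-1}$, an operator on $L$. For $i\neq j$,
\begin{equation}\label{eq:resolvent}
[r_i,x_j]=r_i\,s_{ij}\,r_i=s_{ij}\,r_ir_j .
\end{equation}
This expression is symmetric in $i$ and $j$, so the operators $x_i+r_i$ commute with each other. They have the same commutators with the $y_j$ as the $x_i$ do. Hence replacing each $x_i$ by $x_i+r_i$ defines a new $H_n$-module structure on $L$. It is again simple, since $r_i$ is a polynomial in $y_i$, and its pair of matrices is $(X+(z-Y)^{-1},Y)$. Lemma \ref{lem:basic}(1), applied to this module, gives
\begin{equation}\label{eq:product}
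P(x,z)=\det\bigl(x-X-(z-Y)^{-1}\bigr)\det(z-Y)=\prod_{j=1}^n(x-x_j-r_j)\prod_{j=1}^n(z-y_j)
\end{equation}
as operators on $L$.

It remains to move the $x_j$ to the left. Put $r_S=\prod_{i\in S}r_i$. If $j\notin S$, then $[r_S,x_j]=\sum_{i\in S}s_{ij}\,r_{S\cup\{j\}}$ by (\ref{eq:resolvent}), and $\alpha_S(1+\sum_{i\in S}s_{ij})=\alpha_{S\cup\{j\}}$. Therefore
$$
\alpha_Sr_S\,(x-x_j-r_j)=(x-x_j)\,\alpha_Sr_S-\alpha_{S\cup\{j\}}\,r_{S\cup\{j\}}.
$$
Using this for $j=1,\dots,n$ in turn, we get
$$
\prod_{j=1}^n(x-x_j-r_j)=\sum_S(-1)^{|S|}\prod_{l\notin S}(x-x_l)\cdot\alpha_Sr_S .
$$
Substituting into (\ref{eq:product}) finishes the proof.
\end{proof}

\section{Quasi-exponentials}

In this section we recall the definition of $\nu_n$, and introduce the differential operator that computes it.

\subsection{Wilson's map}\label{sec:Wilson}

A finite dimensional space of functions is \textit{homogeneous} if it has the form $C=\bigoplus_{b\in\C}C_b$ with $C_b\subset e^{bx}\C[x]$. Let $D_C$ be the monic differential operator with kernel $C$, and put
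$$
q_C(z)=\prod_b(z-b)^{\dim C_b},\qquad C^\perp=\{g\in\C[z]\mid (g(\pa)f)(0)=0\text{ for all }f\in C\},
$$
where $\pa=d/dx$. The adelic Grassmannian is the set of subspaces $W=q_C^{-1}C^\perp$ of $\C(z)$. Such a subspace determines, and is determined by, its stationary Baker function $q_C(z)^{-1}D_Ce^{xz}$; see \cite[\S4 and \S6]{WilsonBi}. Wilson's map $\beta_n$ \cite{Wilson} sends $(X,Y)$ to the point with Baker function $e^{xz}\det(1-(x-X)^{-1}(z-Y)^{-1})$. The space $\nu_n(\chi_L)$ is the canonical representative of $\beta_n\psi_n(\chi_L)$. In other words, it is the canonical space $C$ satisfying
\begin{equation}\label{eq:nu}
\frac{D_C\,e^{xz}}{q_C(z)}=\frac{P(x,z)\,e^{xz}}{\det(x-X)\,q(z)} ,
\end{equation}
where the right hand side is evaluated at $\chi_L$.

Let us check that (\ref{eq:nu}) has at most one canonical solution. If the polynomials in $e^{-bx}C_b$ have degrees $d_1>\dots>d_m$, call $(d_j-m+j)_j$ the partition of $C$ at $b$. None of these partitions changes when $C$ is replaced by its preimage under $\pa-a$, for $a\in\C$. If $C$ and $C'$ both satisfy (\ref{eq:nu}), then $D_C\,q_{C'}(\pa)=D_{C'}\,q_C(\pa)$, and comparing kernels shows that $C$ and $C'$ have the same partitions. For a canonical space, $\dim C_b$ is the size of the partition at $b$. So if both are canonical, then $q_C=q_{C'}$, whence $D_C=D_{C'}$ and $C=C'$.

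\begin{remark}
Two conventions are involved here. First, Wilson's pair of matrices is our $(-X,-Y)$. Our signs are those of \cite[\S9]{Bel}, for which the $b_i$ are the eigenvalues of $Y$, as Theorem \ref{thm:main} requires; the other choice replaces $f(x)$ by $f(-x)$. Second, one can attach a canonical space to $W$ by treating its local components separately, as in the formula for $\eta$ in \cite[\S5]{Bel}. Then $W$ is multiplied by $(z-b_i)^{n_i}$, rather than by $q_C$, before taking the annihilator at $b_i$. This replaces $C_{b_i}$ by its image under $\prod_{l\neq i}(\pa-b_l)^{n_l}$. That operator is a degree preserving automorphism of $e^{b_ix}\C[x]_{2n_i}$, so it induces an automorphism of each cell, and Theorem \ref{thm:main} is unaffected.
\end{remark}

\subsection{The differential operator}

Write $P=\sum_{a,b}P_{a,b}x^az^b$ and define
$$
D=\sum_{a,b}P_{a,b}\,x^a\pa^b .
$$
This operator has coefficients in $Z_n[x]$. Its order is $n$ and its leading coefficient is $\det(x-X)$. Its specialization at $\chi_L$ is denoted $D_L$.

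\begin{lem}\label{lem:solutions}
Let $L$ be a simple module, with matrices $(X,Y)$. Every local holomorphic solution of $D_Lf=0$ satisfies $q(\pa)^2f=0$. Hence $\Ker D_L$ is an $n$-dimensional subspace of $\Ker q(\pa)^2$.
\end{lem}

\begin{proof}
We work on a disc containing no eigenvalue of $X$. Define row vectors of functions by $\phi=w\adj(\pa-Y)f$ and $\xi=\phi\,(x-X)^{-1}$, where $\adj$ is the adjugate matrix. Then $\phi'-\phi Y=(q(\pa)f)\,w$. By (\ref{eq:series}), the equation $D_Lf=0$ says that $q(\pa)f=\xi v$. Substituting $\phi=\xi(x-X)$, we find
$$
\xi'(x-X)+\xi-\xi(x-X)Y=\xi vw=\xi(1+XY-YX).
$$
This simplifies to $(\xi'-\xi Y)(x-X)=0$. Thus $\xi'=\xi Y$, and $q(\pa)^2f=q(\pa)\xi v=\xi\,q(Y)v=0$ by the Cayley-Hamilton theorem.
\end{proof}

\subsection{Wronskians}

The following degree count is standard. We include it because we need it over a ring.

\begin{lem}\label{lem:Wr}
Let the $f_{i,j}$ be as in (\ref{eq:cell}), with the $c_{i,j,d}$ in a commutative $\C$-algebra. Their Wronskian is $e^{x\sum_in_ib_i}$ times a polynomial of degree $n$ whose leading coefficient lies in $\C^\times$.
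\end{lem}

\begin{proof}
Put $q_l(z)=\prod_{i\neq l}(z-b_i)^{n_i}$. The polynomials $q_l(z)(z-b_l)^s$, for $1\le l\le k$ and $0\le s<n_l$, form a basis of $\C[z]_n$. So, up to a factor in $\C^\times$, we may compute the Wronskian with the operators $q_l(\pa)(\pa-b_l)^s$ in place of $1,\pa,\dots,\pa^{n-1}$. Such an operator lowers the degree of the polynomial part of $f_{i,j}$ by at least $s$ if $l=i$, and by at least $n_i$ if $l\neq i$. In any term of the determinant, the functions $f_{i,1},\dots,f_{i,n_i}$ therefore lose at least $\binom{n_i}{2}$ in total degree, and they lose more unless all are paired with operators having $l=i$. Since $\sum_jd_{i,j}-\binom{n_i}{2}=n_i$, the degree is at most $n$, and only the diagonal blocks contribute to the coefficient of $x^n$. By Vandermonde's formula, this coefficient is $\pm\prod_i\bigl(q_i(b_i)^{n_i}\prod_{j<j'}(d_{i,j}-d_{i,j'})\bigr)\neq0$.
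\end{proof}

\section{Supports of Verma modules}

Throughout this section $R=Z_n/\mathrm{Ann}_{Z_n}\Delta(p,\blambda)$. The numbers $d_{i,j}$ and the sets $\bd_i$ are those attached to $\bmu=\blambda^t$.

\subsection{The indicial equation}

Write $(d)_s=d(d-1)\cdots(d-s+1)$.

\begin{lem}\label{lem:roots}
Let $\lambda\vdash m$ and put $d_j=\lambda^t_j+m-j$ for $1\le j\le m$. For each integer $d\ge0$, the element
$$
\theta(d)=\sum_{S\subset\{1,\dots,m\}}(-1)^{|S|}(d)_{m-|S|}\,\alpha_S
$$
acts on the irreducible $\s_m$-module $\lambda$ as the scalar $\prod_{j=1}^m(d-d_j)$.
\end{lem}

\begin{proof}
The element $\theta(d)$ is central in $\C\s_m$, so it acts by a scalar, and this scalar is a monic polynomial of degree $m$ in $d$. As the $d_j$ are distinct, it is enough to show that the trace of $\theta(d)$ vanishes when $d$ is one of them. If $N_r$ is the dimension of the space of $\s_r$-invariants in $\lambda$, then
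$$
\tr\theta(d)=m!\sum_{r=0}^m(-1)^r\binom{d}{m-r}N_r .
$$
Let $e_r$ be the $r$th elementary symmetric polynomial in $t_1,\dots,t_m$. The number $N_r$ is the multiplicity of $\lambda^t$ in the module induced from the sign representation of $\s_r$. By Frobenius' formula \cite[I.3 and I.7]{Macdonald}, it is the coefficient of $t_1^{d_1}\cdots t_m^{d_m}$ in $e_re_1^{m-r}\prod_{1\le i<j\le m}(t_i-t_j)$. Moreover, $\sum_r(-1)^r\binom{d}{m-r}e_re_1^{m-r}$ is the coefficient of $t_0^d$ in $(t_0+e_1)^d\prod_{j=1}^m(t_0-t_j)$. Hence $\tr\theta(d)/m!$ is the coefficient of $t_0^dt_1^{d_1}\cdots t_m^{d_m}$ in
$$
(t_0+t_1+\dots+t_m)^d\prod_{0\le i<j\le m}(t_i-t_j).
$$
This polynomial is antisymmetric, so it contains no monomial with two equal exponents.
\end{proof}

\begin{prop}\label{prop:indicial}
Regard $D$ as an operator with coefficients in $R[x]$. For $1\le i\le k$ and $d\ge0$,
$$
D(e^{b_ix}x^d)=e^{b_ix}\Bigl(\kappa_i\prod_{j=1}^{n_i}(d-d_{i,j})\cdot x^{d+n-n_i}+\text{lower powers of }x\Bigr),
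$$
where $\kappa_i=\prod_{l:\,p_l\neq b_i}(b_i-p_l)\in\C^\times$.
\end{prop}

\begin{proof}
An element of $R$ is determined by its action on the generating subspace $1\otimes\blambda$ of $\Delta(p,\blambda)$. Let $u$ lie in this subspace, so that $y_lu=p_lu$, and let $f=e^{b_ix}x^d$. By Proposition \ref{prop:P},
$$
(Df)\,u=\sum_S(-1)^{|S|}\Bigl[\prod_{l\notin S}(\pa-p_l)f\Bigr]\prod_{l\notin S}(x-x_l)\,\alpha_Su .
$$
Put $J=\{l\mid p_l=b_i\}$. On $e^{b_ix}\C[x]$, the operator $\pa-p_l$ differentiates the polynomial part if $l\in J$. Otherwise it preserves the degree and multiplies the leading coefficient by $b_i-p_l$. So the term indexed by $S$ has degree at most $d+n-|S\cup J|$ in $x$. It follows that the sum has degree at most $d+n-n_i$, and that the coefficient of $e^{b_ix}x^{d+n-n_i}$ is
$$
\kappa_i\sum_{S\subset J}(-1)^{|S|}(d)_{n_i-|S|}\,\alpha_Su .
$$
As a module for the symmetric group of $J$, the space $1\otimes\blambda$ is a sum of copies of $\lambda^{(i)}$. The result now follows from Lemma \ref{lem:roots}.
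\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}\label{sec:proof}

We show in turn that $\nu_n$ restricts to a morphism $\Spec R\to\Oqe_{\bb,\blambda^t}$, that this morphism is a closed embedding, and that it is an isomorphism.

\medskip
\noindent\textit{Step 1.} Since $q$ is monic, the solutions of $q(\pa)^2f=0$ in $Z_n[[x]]$ form a free $Z_n$-module $\mathcal{E}$ of rank $2n$, with the first $2n$ Taylor coefficients as coordinates. On $\mathcal{E}$, the condition $Df=0$ is a system of linear equations over $Z_n$. By Lemma \ref{lem:solutions}, this system has rank $n$ at every closed point. As $X_n$ is reduced, its solutions form a subbundle of rank $n$, whose formation commutes with base change. Over $R$ we have $q(z)=\prod_i(z-b_i)^{n_i}$, by Lemma \ref{lem:basic}(1). Therefore
$$
\mathcal{C}=\Bigl\{f\in\bigoplus_{i=1}^ke^{b_ix}R[x]_{2n_i}\ \Big|\ Df=0\Bigr\}
$$
is a projective $R$-module of rank $n$, whose fibre at a closed point $\chi_L$ is $\Ker D_L$.

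The operator $D$ preserves each $e^{b_ix}R[x]$. So Proposition \ref{prop:indicial} has the following consequence.
\begin{itemize}
\item[$(*)$] If $\sum_ie^{b_ix}g_i(x)$ belongs to $\mathcal{C}$, or to one of its fibres, then each non-zero $g_i$ has degree in $\bd_i$.
\end{itemize}
Consider the map $\mathcal{C}\to R^n$ that records the coefficients of the $n$ functions $e^{b_ix}x^{d_{i,j}}$. By $(*)$ it is injective on every fibre, and hence it is an isomorphism. By $(*)$ again, the preimages $f_{i,j}$ of the standard basis vectors have the form (\ref{eq:cell}), with $c_{i,j,d}\in R$. These coefficients define a homomorphism
$$
\varphi:\C[\Oqe_{\bb,\blambda^t}]\longrightarrow R .
$$
The corresponding morphism sends $\chi_L$ to $C=\Ker D_L$. This space is canonical, $q_C=q$, and $D_C=\det(x-X)^{-1}D_L$. Thus (\ref{eq:nu}) holds, and $C=\nu_n(\chi_L)$.

\medskip
\noindent\textit{Step 2.} Let $R'$ be the image of $\varphi$. Write $\det(x-X)^{-1}D=\pa^n+\sum_{s<n}u_s\pa^s$, with $u_s\in R((x^{-1}))$. After cancelling exponentials, the $n$ equations $Df_{i,j}=0$ become a linear system for $u_0,\dots,u_{n-1}$ with coefficients in $R'[x]$. Its determinant is a unit in $R'((x^{-1}))$, by Lemma \ref{lem:Wr}. Cramer's rule gives $u_s\in R'((x^{-1}))$. By (\ref{eq:series}),
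$$
1-\sum_{a,b\ge0}m_{a,b}\,x^{-a-1}z^{-b-1}=\Bigl(z^n+\sum_{s<n}u_sz^s\Bigr)\prod_{i=1}^k(z-b_i)^{-n_i}
$$
over $R$, so $R'$ contains the image of every $m_{a,b}$. Lemma \ref{lem:basic}(2) shows that $\varphi$ is surjective.

\medskip
\noindent\textit{Step 3.} By the PBW theorem, $\Delta(p,\blambda)$ is a non-zero free $\C[x_1,\dots,x_n]$-module. Hence $\C[x_1,\dots,x_n]^{\s_n}$ embeds in $R$, and $\dim R\ge n$. But $\C[\Oqe_{\bb,\blambda^t}]$ is a polynomial ring in $n$ variables, so its proper quotients have dimension less than $n$. Therefore $\varphi$ is an isomorphism. In particular $R$ is reduced, and Theorem \ref{thm:main} is proved. \qed

\begin{remark}
Every simple module contains a joint eigenvector for the $y_l$, and so is a quotient of a Verma module. Thus the $\Omega_{\bb,\blambda}$ cover $X_n$. Since $\QE_n$ is the disjoint union of the cells $\Oqe_{\bb,\blambda^t}$, we recover the fact that $\nu_n$ is a bijection onto $\QE_n$.
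\end{remark}

\begin{example}
Let $n=2$, $p=0$ and $\lambda=(2)$, so that $\Delta(0,\lambda)=\C[x_1,x_2]$. Over $R$, Proposition \ref{prop:P} gives
$$
D=(x-x_1)(x-x_2)\,\pa^2-(2x-x_1-x_2)\,\pa+2 .
$$
Its kernel has the basis $x^2-x_1x_2$, $x-\frac12(x_1+x_2)$. The degrees $2,1$ are those of the partition $\lambda^t=(1,1)$, and $\varphi$ identifies the coordinate ring of the cell with $R=\C[x_1,x_2]^{\s_2}$.
\end{example}

\end{document}
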